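# A short proof of the asymptotic expansion of the root of Bowen's equation on countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka proved that the root of Bowen's equation on a finitely irreducible countable shift has an asymptotic expansion of order $n$, with an explicit remainder, when the weights have such an expansion and the unperturbed root exceeds a threshold $p(n)$. We give a short proof for every $n\ge0$, with the same threshold and including the remainder formula. One rescaling expands the weight. The implicit function theorem solves the eigenvalue equation of the truncated operator. One identity then compares this solution with the true root.

## 1. Introduction

### 1.1. Setting

Let $X=E^\infty$ be a one-sided Markov shift on a countable alphabet $E$, with shift map $\sigma$. We assume that it is *finitely irreducible*: there is a finite set of words such that any two letters can be joined by one of them. Write $[\alpha]$ for the cylinder of an admissible word $\alpha$. Fix $\theta\in(0,1)$ and put

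$$d(\omega,\omega')=\theta^{\inf\{i:\,\omega_i\ne\omega_i'\}},\qquad \operatorname{Lip}f=\sup_{\omega_0=\omega_0',\ \omega\ne\omega'}\frac{|f(\omega)-f(\omega')|}{d(\omega,\omega')}.$$

Let $B$ be the Banach algebra of real functions with $\|f\|_B=\|f\|_\infty+\operatorname{Lip}f<\infty$. For a positive function $v$, write $f\preceq v$ if, for some constant $C$,

$$|f|\le Cv\qquad\text{and}\qquad |f(\omega)-f(\omega')|\le Cv(\omega)\,d(\omega,\omega')\quad\text{whenever }\omega_0=\omega_0'.$$

For $w:X\to\mathbb R$ put

$$\|w\|_\Sigma=\sum_{e\in E}\sup_{[e]}|w|,\qquad L_wf(\omega)=\sum_{e:\ e\omega\in X}w(e\omega)f(e\omega).$$

Thus $\|L_wf\|_\infty\le\|w\|_\Sigma\|f\|_\infty$. For $w\ge0$ the pressure is $P(\log w)=\log\Lambda(w)$, where

$$\Lambda(w)=\lim_{m\to\infty}Z_m(w)^{1/m},\qquad Z_m(w)=\sum_{|\alpha|=m}\ \sup_{[\alpha]}\prod_{i=0}^{m-1}w\circ\sigma^i .$$

A *Perron measure* of $w$ is a Borel probability measure $\mu$ with $L_w^*\mu=\Lambda(w)\mu$.

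Fix $n\ge0$. For small $\epsilon>0$, consider real functions

$$G_\epsilon=g+\sum_{k=1}^n g_k\epsilon^k+\tilde g_\epsilon\,\epsilon^n,\qquad \Psi_\epsilon=\psi+\sum_{k=1}^n\psi_k\epsilon^k+\tilde\psi_\epsilon\,\epsilon^n .$$

We assume the following, for some $t_1,\dots,t_n,\tilde t\in(0,1]$ and some $\eta(\epsilon)\to0$.

* **(H1)** $g$ has no zero, $\|g\|_\infty<1$ and $g\preceq|g|$. Also $\psi>0$ and $\operatorname{Lip}(\log\psi)<\infty$.
* **(H2)** $g_k\preceq|g|^{t_k}$ and $\psi_k\preceq\psi$ for $1\le k\le n$.
* **(H3)** $|\tilde g_\epsilon|\le\eta(\epsilon)|g|^{\tilde t}$ and $|\tilde\psi_\epsilon|\le\eta(\epsilon)\psi$. For each $\epsilon$, both remainders are uniformly continuous on each $[e]$.

Let $\underline p=\inf\{p\ge0:\Lambda(|g|^p\psi)<\infty\}$ and

$$a=\max\Big\{\frac{1-t_1}{1},\dots,\frac{1-t_n}{n},\frac{1-\tilde t}{n}\Big\},\qquad \tau=\min\{t_1,\dots,t_n,\tilde t\},$$

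with $a=0$ if $n=0$. In this notation Tanaka's threshold is

$$p(n)=\max\{\underline p+na,\ \underline p/\tau\}.$$

Put $W_{s,\epsilon}=|G_\epsilon|^s\Psi_\epsilon$ and $W_{s,0}=|g|^s\psi$. Since $g$ has no zero, there is a unique expansion

$$W_{s,\epsilon}=\sum_{k=0}^n w_{k,s}\,\epsilon^k+r_{s,\epsilon}\,\epsilon^n\qquad\text{with } r_{s,\epsilon}\to0\text{ pointwise as }\epsilon\to0. \tag{1}$$

The operator $R_{s,\epsilon}=L_{r_{s,\epsilon}}$ is Tanaka's remainder operator $\tilde{\mathcal L}_{n,s}(\epsilon,\cdot)$.

### 1.2. The theorem

**Theorem** (Tanaka [T3, Theorem 1.1]). *Assume (H1)–(H3). Let $s_0>p(n)$, and let $I\subset(p(n),\infty)$ be a compact neighbourhood of $s_0$. Put $p_0=P(s_0\log|g|+\log\psi)$ and $\lambda=e^{p_0}$. For all small $\epsilon>0$, the equation*

$$P(s\log|G_\epsilon|+\log\Psi_\epsilon)=p_0$$

*has a unique solution $s(\epsilon)\in I$. There are real numbers $s_1,\dots,s_n$ such that*

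$$s(\epsilon)=s_0+s_1\epsilon+\dots+s_n\epsilon^n+\tilde s_n(\epsilon)\epsilon^n,\qquad \tilde s_n(\epsilon)\to0. \tag{2}$$

*Let $\nu$ and $h$ be the Perron measure and eigenfunction of $W_{s_0,0}$, with $\nu(h)=1$. The function $W_{s(\epsilon),\epsilon}$ has a Perron measure, and for any choice $\nu_\epsilon$ of one,*

$$\tilde s_n(\epsilon)=-\frac{\nu_\epsilon(R_{s(\epsilon),\epsilon}h)}{\lambda\,\nu(h\log|g|)}+\begin{cases}O(\epsilon),&n\ge1,\\ o(\|R_{s(\epsilon),\epsilon}h\|_\infty),&n=0.\end{cases} \tag{3}$$

All numbering and comments concerning [T3] refer to its arXiv version. Our statement corrects that version in two places.

1. The Hölder continuity of $\log\psi$ is not listed there. It is used when $h$ and $\nu$ are obtained from the Ruelle–Perron–Frobenius theorem. Any Hölder exponent will do, since all the hypotheses persist when $\theta$ is increased.
2. The factor $\lambda$ in (3) is omitted there. It equals $1$ for Bowen's equation proper, where $p_0=0$.

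Section 5 shows that the statement is false if either correction is dropped. Everything else in (H1)–(H3) is contained in conditions (g.1)–(g.5) and ($\psi$.1)–($\psi$.4) of [T3].

### 1.3. Previous work

Analytic dependence of the root for analytic families goes back to Ruelle [R]. Tanaka treated asymptotic expansions for finite alphabets in [T1, T2] and for countable alphabets in [T3].

There are two difficulties. The ratios $g_k/g$ may be unbounded, and $s(\epsilon)$ may have no expansion of order $n+1$ even when $G_\epsilon$ is a polynomial in $\epsilon$ [T3, Proposition 1.3]. Also, the remainders obey no uniform Hölder bound, so the uniform Lasota–Yorke inequality required in [GL] is unavailable.

The only proof of the theorem that I know is the one in [T3]. It has four parts:

* an expansion of $|G_\epsilon|^s$, proved in seven claims using the Faà di Bruno formula (Lemma 3.5);
* a double expansion of the operator in $\epsilon$ and $s-s_0$ (Lemma 3.9);
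* an order-$n$ perturbation theory for eigenvalues and eigenmeasures (Appendix B);
* an induction that alternates between expanding $s(\epsilon)$ and expanding $\nu_\epsilon$.

The later paper [T4] generalizes the third part and keeps its inductive method.

### 1.4. What is new

The contribution of this note is the proof. The first part above is replaced by the substitution $z=\epsilon|g|^{-a}$ and dominated convergence.

The other three parts are avoided by truncating the weight in (1). The truncated weight may change sign, but its operator is analytic in $(s,\epsilon)$. The implicit function theorem gives an analytic curve $\hat s(\epsilon)$ along which this operator has the eigenvalue $\lambda$. Pairing the eigenfunction with $\nu_\epsilon$ gives an exact formula for $s(\epsilon)-\hat s(\epsilon)$, namely (10) below. Both (2) and (3) follow from it, with no induction on $n$ and no higher-order expansion of $\nu_\epsilon$.

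The proof also covers the case in which $G_\epsilon$ has zeros, where the usual Ruelle–Perron–Frobenius theorem does not supply $\nu_\epsilon$. The hypotheses allow this: $5^{-\omega_0}-\epsilon4^{-\omega_0}$ vanishes on $[e]$ when $\epsilon=(4/5)^e$. Finally, the remainders need not be Hölder continuous.

The individual tools are known. Applying the implicit function theorem at a simple eigenvalue is classical; see [CR]. Testing against an approximate eigenfunction is the familiar quasimode idea. Tanaka pairs $\nu_\epsilon$ with the unperturbed eigenfunction $h$, and Step 4 below is the order-zero case of his argument for eigenmeasures.

## 2. Weights

A *weight* is a function $w\ge0$ that is uniformly continuous on each $[e]$ and satisfies $\|w\|_\Sigma<\infty$. By submultiplicativity, $\Lambda(w)=\inf_m Z_m(w)^{1/m}\le\|w\|_\Sigma$. A weight is *regular* if $w>0$ and $\operatorname{Lip}(\log w)<\infty$.

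We use three classical facts, each about a single fixed potential.

* **(F1)** If $w>0$, $\operatorname{Lip}(\log w)<\infty$ and $\Lambda(w)<\infty$, then $\|w\|_\Sigma<\infty$.
* **(F2)** If $w$ is regular, then $\Lambda(w)>0$ and $L_w$ is bounded on $B$. There is a unique Perron measure $\nu_w$, and it has full support. There is $h_w\in B$ with $L_wh_w=\Lambda(w)h_w$, $\inf h_w>0$ and $\nu_w(h_w)=1$.
* **(F3)** If $w$ is regular, then $\Lambda(w)-L_w$ is a bijection of $\{f\in B:\nu_w(f)=0\}$ onto itself.

For (F1) see [MU, Proposition 2.1.9]. Fact (F2) is the Ruelle–Perron–Frobenius theorem; see [MU, §§2.3–2.4 and Corollary 2.7.5]. Fact (F3) says that $\Lambda(w)$ is a simple isolated eigenvalue. It is often stated only for aperiodic shifts [MU, Theorem 2.4.6], so the appendix recalls a proof that covers periodic ones.

The following lemma handles weights that are not regular.

**Lemma 1.** *Let $w$ be a weight.*

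*(a) If $v$ is a regular weight, then $|\Lambda(w)-\Lambda(v)|\le\dfrac{\sup h_v}{\inf h_v}\,\|w-v\|_\Sigma$.*

*(b) If $\Lambda(w)>0$, then $w$ has a Perron measure.*

*Proof.* Identify $E$ with a set of positive integers. Let $U_j(\omega)$ be $[\omega_0\dots\omega_j]$ if $\omega_0\le j$, and $[\omega_0]$ otherwise. Put

$$w_j(\omega)=2^{-j-\omega_0}+\sup_{U_j(\omega)}w .$$

This weight depends on finitely many coordinates, is bounded away from zero on each $[e]$, and is constant on all but finitely many $[e]$. Hence it is regular.

We have $w_j\downarrow w$, and $\|w_j-w\|_\Sigma\to0$ by uniform continuity and dominated convergence. Telescoping the products gives

$$0\le Z_m(w_j)-Z_m(w)\le m\|w_1\|_\Sigma^{m-1}\|w_j-w\|_\Sigma .$$

Exchanging the infima over $j$ and $m$ now shows that $\Lambda(w_j)\downarrow\Lambda(w)$. Let $\mu_j$ be the Perron measure of $w_j$.

(a) We have $(\Lambda(w_j)-\Lambda(v))\,\mu_j(h_v)=\mu_j(L_{w_j-v}h_v)$. This gives the inequality for $w_j$. Let $j\to\infty$.

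(b) For a word $\alpha$ of length $m$,

$$\mu_j([\alpha])=\Lambda(w_j)^{-m}\mu_j(L_{w_j}^m1_{[\alpha]})\le\Lambda(w)^{-m}\prod_{i<m}\sup_{[\alpha_i]}w_1 .$$

The bound is independent of $j$ and summable over $\alpha$. So the laws of each coordinate are tight, and hence $(\mu_j)$ is tight. By Prokhorov's theorem, a subsequence converges weakly to a probability measure $\mu$. For bounded continuous $f$, we have $L_{w_j}f\to L_wf$ uniformly. Therefore $\mu(L_wf)=\Lambda(w)\mu(f)$. ∎

## 3. Expanding the weight

We may replace $I$ by its convex hull, since we shall show that $s(\epsilon)\to s_0$. As $\min I>p(n)$, we can fix $q>\underline p$ such that

$$q<s-na\quad\text{and}\quad q<\tau s\qquad\text{for all }s\in I. \tag{4}$$

Put $\varphi=\log|g|$ and $\rho=|g|^q\psi$. Constants below are independent of $\omega\in X$, of $s\in I$ and of small $\epsilon$. We take $\epsilon$ so small that $\eta(\epsilon)\le1$, $\psi/2\le\Psi_\epsilon\le2\psi$ and $\|G_\epsilon\|_\infty\le\gamma$, for a fixed $\gamma\in(\|g\|_\infty,1)$.

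We record three elementary observations.

**(i)** *$\operatorname{Lip}\varphi<\infty$ and $\operatorname{sgn}g\in B$.* By (H1), $|g(\omega')/g(\omega)-1|\le Cd(\omega,\omega')$ when $\omega_0=\omega_0'$. This gives $\varphi(\omega')-\varphi(\omega)\le Cd(\omega,\omega')$. It also shows that opposite signs force $Cd(\omega,\omega')\ge1$. In particular, $\rho$ and $W_{s,0}$ are regular weights, by (F1).

**(ii)** *If $f\preceq v$ and $\operatorname{Lip}(\log v)<\infty$, then $f/v\in B$.* Indeed,

$$\frac{f(\omega)}{v(\omega)}-\frac{f(\omega')}{v(\omega')}=\frac{f(\omega)-f(\omega')}{v(\omega)}+\frac{f(\omega')}{v(\omega')}\Big(\frac{v(\omega')}{v(\omega)}-1\Big).$$

**(iii)** *The map $t\mapsto|g|^t$ is real analytic from $(0,\infty)$ to $B$.* On $x\le0$, the function $x^je^{tx}/j!$ is bounded in modulus by $t^{-j}$, and its derivative by $2t^{1-j}$. Hence $\|\varphi^j|g|^t/j!\|_B\le(1+2t\operatorname{Lip}\varphi)\,t^{-j}$. So the series $|g|^{t+y}=\sum_j y^j\varphi^j|g|^t/j!$ converges in $B$ for $|y|<t$.

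By (1), we can write

$$L_{W_{s,\epsilon}}=M(s,\epsilon)+\epsilon^nR_{s,\epsilon},\qquad M(s,\epsilon)=\sum_{k=0}^n\epsilon^kL_{w_{k,s}}. \tag{5}$$

**Lemma 2.**

*(a) We have $|w_{k,s}|\le C\rho$, and $M$ is a real analytic map from $\operatorname{int}I\times\mathbb R$ to the bounded operators on $B$.*

*(b) $\sup_{s\in I}\|r_{s,\epsilon}\|_\Sigma\to0$ as $\epsilon\to0$.*

*Proof.* (a) Put

$$z=\epsilon|g|^{-a},\qquad b_k=|g|^{ka}\frac{g_k}{g},\qquad c_k=|g|^{ka}\frac{\psi_k}{\psi}.$$

We have $b_k=\operatorname{sgn}g\cdot|g|^{ka+t_k-1}\cdot g_k/|g|^{t_k}$ and $ka+t_k-1\ge0$. So $b_k\in B$ by (i)–(iii), and likewise $c_k\in B$. If $n\ge1$, then $1-\tilde t\le na$, and (H3) gives

$$\frac{G_\epsilon}{g}=1+\sum_{k=1}^nb_kz^k+O(\eta(\epsilon)z^n),\qquad \frac{\Psi_\epsilon}{\psi}=1+\sum_{k=1}^nc_kz^k+O(\eta(\epsilon)z^n). \tag{6}$$

Let $Q_k(s)$ be the $k$-th Taylor coefficient at $x=0$ of $(1+\sum_j b_jx^j)^s(1+\sum_j c_jx^j)$. By the binomial series it is a polynomial in $s$, the $b_j$ and the $c_j$. Thus it is a polynomial in $s$ with coefficients in $B$. Comparing (1) with (6) at a fixed point of $X$ gives

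$$w_{k,s}\,\epsilon^k=|g|^s\psi\,Q_k(s)\,z^k. \tag{7}$$

This also holds for $n=0$, with $Q_0=1$. Hence $w_{k,s}=\rho\,|g|^{s-ka-q}Q_k(s)$ and

$$M(s,\epsilon)f=\sum_{k=0}^n\epsilon^kL_\rho\big(|g|^{s-ka-q}\,Q_k(s)\,f\big).$$

The exponents $s-ka-q$ are positive by (4), and $L_\rho$ is bounded on $B$. So (a) follows from (iii).

(b) By dominated convergence for the sum over $e$, it suffices to prove two things: $r_{s,\epsilon}\to0$ uniformly on each $I\times[e]$, and $|r_{s,\epsilon}|\le C\rho$.

Suppose that $n=0$. The convergence holds because $(x,s)\mapsto|x|^s$ is uniformly continuous on $[-1,1]\times I$ and $\psi$ is bounded on $[e]$. The bound follows from $|G_\epsilon|\le2|g|^\tau$ and (4).

Now let $n\ge1$. By (4),

$$|g|^s\psi\,z^n\le\epsilon^n\rho. \tag{8}$$

Choose a constant $z_0\in(0,1)$ so small that $G_\epsilon/g$ and $1+\sum_k b_kx^k$ lie in $[\frac12,\frac32]$ whenever $z\le z_0$ and $0\le x\le z_0$.

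*Points where $z\le z_0$.* Taylor's theorem and (6) give

$$\frac{W_{s,\epsilon}}{|g|^s\psi}=\sum_{k=0}^nQ_k(s)z^k+O\big((z+\eta(\epsilon))z^n\big).$$

By (7) and (8), $|r_{s,\epsilon}|\le C(z+\eta(\epsilon))\rho$. This proves the bound at these points. It also proves the convergence, because $\inf_{[e]}|g|>0$ and so $z\to0$ uniformly on each $[e]$.

*Points where $z>z_0$.* Here $z^y\le z_0^{-n}z^n$ for every real $y\in[0,n]$. So (8) gives

$$|g|^s\psi\,z^y\le C\epsilon^n\rho\qquad(0\le y\le n). \tag{9}$$

By (7), every term $w_{k,s}\epsilon^k$ is therefore $O(\epsilon^n\rho)$. It remains to show the same for $W_{s,\epsilon}$.

The term of order $k$ in $G_\epsilon$ is bounded in modulus both by $C|g|z^k$ and by $C|g|^\tau\epsilon^k$. Here $g$ counts as order $0$ and the remainder as order $n$. Hence

$$W_{s,\epsilon}\le C\max_{0\le k\le n}\ \min\big\{|g|^s\psi\,z^{ks},\ |g|^{\tau s}\psi\,\epsilon^{ks}\big\}.$$

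If $ks\le n$, the first entry is $O(\epsilon^n\rho)$ by (9). If $ks>n$, the second entry is at most $\epsilon^n\rho$ by (4). ∎

## 4. Proof of the theorem

Write $L=L_{W_{s_0,0}}=M(s_0,0)$ and $B_0=\{f\in B:\nu(f)=0\}$.

**Step 1. The root exists, is unique, and tends to $s_0$.** Put $\Lambda_\epsilon(s)=\Lambda(W_{s,\epsilon})$ for $s\in I$ and small $\epsilon\ge0$. By Lemma 2, $W_{s,\epsilon}$ is a weight and $\|W_{s,\epsilon}-W_{s,0}\|_\Sigma\to0$. So $\Lambda_\epsilon(s)\to\Lambda_0(s)$ for each $s$, by Lemma 1(a).

Hölder's inequality, applied to $Z_m$, shows that the finite function $\Lambda_\epsilon$ is convex. It is therefore continuous on $\operatorname{int}I$. Moreover,

$$\Lambda_\epsilon(s')\le\gamma^{s'-s}\Lambda_\epsilon(s)\qquad(s<s').$$

Thus $\Lambda_\epsilon$ takes the value $\lambda>0$ at most once. Also $\Lambda_0(s_0-y)>\lambda>\Lambda_0(s_0+y)$ for every small $y>0$. These two inequalities persist for $\Lambda_\epsilon$ when $\epsilon$ is small. The intermediate value theorem gives the root $s(\epsilon)$, and $s(\epsilon)\to s_0$.

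**Step 2. Solve the truncated eigenvalue equation.** Put

$$\chi=\partial_sM(s_0,0)h=L(h\varphi)\in B,\qquad D=\nu(\chi)=\lambda\,\nu(h\varphi).$$

The last equality follows from $L^*\nu=\lambda\nu$ by monotone convergence. Since $\varphi\le\log\gamma<0$, we have $\chi\le\lambda h\log\gamma\le-c$ for some constant $c>0$. In particular $D<0$.

Consider the analytic map $(\epsilon,s,u)\mapsto M(s,\epsilon)u-\lambda u\in B$, where $u$ ranges over $h+B_0$. It vanishes at $(0,s_0,h)$. Its derivative in $(s,u)$ at that point is

$$\mathbb R\times B_0\to B,\qquad (t,v)\mapsto t\chi+(L-\lambda)v.$$

This is an isomorphism, by (F3) and because $B=\mathbb R\chi\oplus B_0$. The implicit function theorem gives analytic functions $\hat s(\epsilon)\in\mathbb R$ and $u_\epsilon\in B$ with

$$M(\hat s(\epsilon),\epsilon)\,u_\epsilon=\lambda u_\epsilon,\qquad \hat s(0)=s_0,\qquad u_0=h.$$

Define $s_1,\dots,s_n$ by $\hat s(\epsilon)=\sum_{k=0}^ns_k\epsilon^k+O(\epsilon^{n+1})$. If $n=0$, then $M$ does not depend on $\epsilon$, so $\hat s\equiv s_0$ and $u_\epsilon\equiv h$.

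**Step 3. Compare the two solutions.** Abbreviate $s=s(\epsilon)$, $\hat s=\hat s(\epsilon)$ and $R=R_{s,\epsilon}$. Put $\delta=\epsilon+|s-s_0|$, so that $\delta\to0$. By Lemma 1(b), $W_{s,\epsilon}$ has a Perron measure. Let $\nu_\epsilon$ be any such measure. Its eigenvalue is $\lambda$, so (5) gives

$$\nu_\epsilon\big(M(s,\epsilon)u_\epsilon\big)+\epsilon^n\nu_\epsilon(Ru_\epsilon)=\lambda\,\nu_\epsilon(u_\epsilon)=\nu_\epsilon\big(M(\hat s,\epsilon)u_\epsilon\big).$$

Apply the mean value theorem to the real function $t\mapsto\nu_\epsilon(M(t,\epsilon)u_\epsilon)$. For some $\xi$ between $s$ and $\hat s$,

$$\boxed{\,(s-\hat s)\,D_\epsilon=-\epsilon^n\,\nu_\epsilon(Ru_\epsilon)\,},\qquad D_\epsilon=\nu_\epsilon\big(\partial_sM(\xi,\epsilon)u_\epsilon\big). \tag{10}$$

By analyticity, $\partial_sM(\xi,\epsilon)u_\epsilon=\chi+O(\delta)$ in $B$. Hence $D_\epsilon=\nu_\epsilon(\chi)+O(\delta)\le-c/2$ for small $\epsilon$. By Lemma 2(b), $\|Ru_\epsilon\|_\infty\to0$. So (10) gives $s-\hat s=o(\epsilon^n)$, which proves (2).

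**Step 4. Read off the remainder.** By (F3), there is $v\in B_0$ with $(\lambda-L)v=\chi-D$. By (5) and Lemma 2,

$$\nu_\epsilon(\chi)-D=\nu_\epsilon\big((L_{W_{s,\epsilon}}-L)v\big)=O(\delta)+o(\epsilon^n).$$

Thus $D_\epsilon=D+O(\delta)+o(\epsilon^n)$.

If $n\ge1$, then $\delta=O(\epsilon)$ by (2), so $D_\epsilon=D+O(\epsilon)$. Since also $u_\epsilon=h+O(\epsilon)$, (10) gives

$$\tilde s_n(\epsilon)=\frac{s-\hat s}{\epsilon^n}+O(\epsilon)=-\frac{\nu_\epsilon(Rh)}{D}+O(\epsilon).$$

If $n=0$, then $\hat s=s_0$, $u_\epsilon=h$ and $D_\epsilon\to D$. So (10) gives

$$\tilde s_0(\epsilon)=-\frac{\nu_\epsilon(Rh)}{D_\epsilon}=-\frac{\nu_\epsilon(Rh)}{D}+o(\|Rh\|_\infty).$$

This proves (3) and completes the proof. ∎

**Remark.** The coefficients $s_k$ are computed by differentiating the equation of Step 2 at $\epsilon=0$. For example, if $n\ge1$, differentiating once and applying $\nu$ gives

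$$s_1=-\frac{\nu\big(h\,(s_0g_1/g+\psi_1/\psi)\big)}{\nu(h\log|g|)}.$$

## 5. The two corrections are necessary

This section is not used in the proof.

**The factor $\lambda$.** Let $X$ be a single point. Take $G_\epsilon=\frac12$, $\Psi_\epsilon=1+\epsilon^{n+1/2}$ and $s_0=1$, so that $\lambda=\frac12$. Then $s(\epsilon)=1+\log_2(1+\epsilon^{n+1/2})$ and $\tilde s_n(\epsilon)\sim\epsilon^{1/2}/\log2$. On the other hand, $R_{s(\epsilon),\epsilon}h\sim\epsilon^{1/2}/2$. Without $\lambda$, formula (3) would give half the correct leading term.

**The regularity of $\log\psi$.** It is not enough that $\psi$ be positive with $\operatorname{Lip}\psi<\infty$. To see this, we encode a potential of Hofbauer's type [H] by splitting one letter into many.

Take the full shift on $E=\{0\}\sqcup\bigsqcup_{j\ge2}E_j$, where $\#E_j=2^j$, and let $\theta=\frac12$. Put

$$N(\omega)=\inf\{i:\omega_i=0\},\qquad v_k=\Big(\frac{k}{k+1}\Big)^{5/3},\qquad v_\infty=1,\qquad \zeta=\sum_{l\ge1}l^{-5/3}.$$

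Define $\psi=1/\zeta$ on $[0]$, and

$$\psi=2^{-j}\big(2^{1-j}v_1+(v_j-v_{j-1})1_{\{N\ge j\}}\big)\quad\text{on }[e],\ e\in E_j.$$

Then $\psi>0$, $\operatorname{Lip}\psi\le1$, $\|\psi\|_\Sigma<\infty$ and $\sum_{e\ne0}\psi(e\omega)=v_{N(\omega)+1}$.

Take $\Psi_\epsilon=\psi$, $G_\epsilon=\frac12(1+\epsilon1_{[0]})$, $n=2$, $t_1=t_2=\tilde t=1$ and $s_0=1$. All the conditions listed in [T3] hold, and $p(2)=0$.

Cut each word after every occurrence of $0$. Since $v_1\cdots v_{l-1}=l^{-5/3}$, the blocks of length $l$ ending in $0$ have total weight $2^{-sl}(1+\epsilon)^sl^{-5/3}/\zeta$. The final runs of $i$ nonzero letters contribute $2^{-si}$, because the supremum is attained where $N=\infty$. Hence

$$1+\sum_{m\ge1}Z_m(W_{s,\epsilon})(2^sx)^m=\frac{1}{(1-x)\big(1-(1+\epsilon)^sA(x)\big)},\qquad A(x)=\frac1\zeta\sum_{l\ge1}\frac{x^l}{l^{5/3}}.$$

So $\Lambda(W_{s,\epsilon})=2^{-s}/x_*$, where $x_*\in(0,1]$ solves $A(x_*)=(1+\epsilon)^{-s}$. In particular $\lambda=\frac12$, and the root satisfies $A(2^{1-s})=(1+\epsilon)^{-s}$. Since $1-A(x)\asymp(1-x)^{2/3}$ as $x\uparrow1$, we get $s(\epsilon)-1\asymp\epsilon^{3/2}$. There is no expansion of order $2$.

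## Appendix. The classical fact (F3) without aperiodicity

This is the standard quasi-compactness argument. Let $w$ be regular and scale it so that $\Lambda(w)=1$. Write $L,h,\nu$ for $L_w,h_w,\nu_w$.

For a word $\alpha$ of length $m$, put $w_\alpha=L^m1_{[\alpha]}$ and choose $x_\alpha\in[\alpha]$. Summing the variations of $\log w$ along $\alpha$ gives $w_\alpha(\omega')\le e^{Cd(\omega,\omega')}w_\alpha(\omega)$ when $\omega_0=\omega'_0$, with $C$ independent of $\alpha$. Also

$$\sum_{|\alpha|=m}\|w_\alpha\|_\infty\le\|w\|_\Sigma^m,\qquad \sum_{|\alpha|=m}w_\alpha=L^m1\le\frac{\sup h}{\inf h}.$$

So $K_mf=\sum_{|\alpha|=m}f(x_\alpha)w_\alpha$ is a norm-convergent sum of rank-one operators on $B$, and is compact. We have

$$(L^m-K_m)f(\omega)=\sum_{\alpha:\ \alpha\omega\in X}w_\alpha(\omega)\big(f(\alpha\omega)-f(x_\alpha)\big).$$

The bracket has supremum norm and Lipschitz constant at most $\theta^m\operatorname{Lip}f$. Hence $\|L^m-K_m\|\le C\theta^m$. The essential spectral radius of $L$ is therefore at most $\theta$, and $1-L$ is Fredholm of index zero.

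Suppose that $f\in B$ and $Lf=f$. Subtract a multiple of $h$ so that $f$ vanishes at some point. We have $L|f|\ge|f|$, and both sides have the same $\nu$-integral. Since $\nu$ has full support, $L|f|=|f|$. Then $f$ vanishes at all iterated preimages of that point. These are dense by irreducibility, so $f=0$.

Thus $\ker(1-L)=\mathbb Rh$. The range of $1-L$ has codimension one and lies in $\ker\nu$, so it equals $\ker\nu$. Since $B=\mathbb Rh\oplus\ker\nu$, (F3) follows. ∎

## References

[CR] M. G. Crandall and P. H. Rabinowitz, *Bifurcation, perturbation of simple eigenvalues, and linearized stability*, Arch. Rational Mech. Anal. 52 (1973), 161–180.

[GL] S. Gouëzel and C. Liverani, *Banach spaces adapted to Anosov systems*, Ergodic Theory Dynam. Systems 26 (2006), 189–217.

[H] F. Hofbauer, *Examples for the nonuniqueness of the equilibrium state*, Trans. Amer. Math. Soc. 228 (1977), 223–241.

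[MU] R. D. Mauldin and M. Urbański, *Graph Directed Markov Systems: Geometry and Dynamics of Limit Sets*, Cambridge University Press, 2003.

[R] D. Ruelle, *Repellers for real analytic maps*, Ergodic Theory Dynam. Systems 2 (1982), 99–107.

[T1] H. Tanaka, *An asymptotic analysis in thermodynamic formalism*, Monatsh. Math. 164 (2011), 467–486.

[T2] H. Tanaka, *Asymptotic perturbation of graph iterated function systems*, J. Fractal Geom. 3 (2016), 119–161.

[T3] H. Tanaka, *Asymptotic solution of Bowen equation for perturbed potentials on shift spaces with countable states*, J. Fractal Geom. 9 (2022), 273–324; arXiv:2011.05644.

[T4] H. Tanaka, *General asymptotic perturbation theory in transfer operators*, arXiv:2205.12561.
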